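\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{clm}[equation]{Claim}

\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\m}[1]{{\mathbf{#1}}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\ConQ}{\operatorname{Con}_{\Q}}
\newcommand{\Cg}{\operatorname{Cg}_{\Q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Are relatively modular quasivarieties finitely based?]
{Is every finitely generated, relatively modular quasivariety
finitely based?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08C15; Secondary: 08B05, 08B10}
\keywords{abelian congruence, commutator, finite basis,
relatively modular quasivariety}

\begin{abstract}
For finite signatures the answer is yes, as Pigozzi conjectured.
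If the generating algebras have at most $m$ elements and their
operations have arity at most $r$, then there is a basis in
$(m+2)^2+r$ variables. No weak difference term, or even Taylor term,
is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Baker's finite basis theorem \cite{baker} was extended in two
directions in the 1980s. McKenzie weakened distributivity to modularity.
\medskip

\noindent
{\bf Theorem of \cite{mckenzie}.}
A congruence modular variety of finite signature is finitely based if
there is a finite bound on the size of its subdirectly irreducible
members.
\medskip

Pigozzi passed from varieties to quasivarieties. If $\Q$ is a
quasivariety, a \emph{$\Q$-congruence} of an algebra $\m A$ is a
congruence $\theta$ with $\m A/\theta\in\Q$. These form a lattice
$\ConQ(\m A)$, and $\Q$ is \emph{relatively distributive} or
\emph{relatively modular} if this lattice has the corresponding property
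for all $\m A\in\Q$.
\medskip

\noindent
{\bf Theorem of \cite{pigozzi}.}
A finitely generated, relatively distributive quasivariety of finite
signature is finitely based.
\medskip

Pigozzi conjectured the common generalization, in which ``distributive''
is replaced by ``modular'' in the second theorem. Kearnes and McKenzie
\cite{KM} built a commutator theory for relatively modular
quasivarieties and proved the conjecture for semigroups. The strongest
general result toward it that we know is due to Dziobiak, Mar\'oti,
McKenzie and Nurakunov, building on \cite{willard} and \cite{MM}.
\medskip

\noindent
{\bf Theorem of \cite{DMMN}.}
A finitely generated quasivariety of finite signature is finitely based
if either
\begin{enumerate}
\item it is relatively meet semidistributive, or
\item it is relatively modular and lies in a residually small,
congruence modular variety.
\end{enumerate}
\medskip

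In case (1) there are no nontrivial abelian congruences. In case (2)
a difference term makes them affine, as it does in \cite{mckenzie} and
in the later theorem of \cite{KSW}. Kearnes and Kiss recently showed how
much depends on a term of this kind.
\medskip

\noindent
{\bf From Theorems 3.1 and 5.1 of \cite{KK}.}
For a variety with a Taylor term, each of the following is equivalent
to the existence of a weak difference term.
\begin{enumerate}
\item Abelian tolerances generate abelian congruences.
\item Perspectivity of congruence intervals preserves abelianness.
\end{enumerate}
\medskip

A finitely generated, relatively modular quasivariety need not have a
Taylor term, and its abelian algebras need not be affine. (There is a
four-element example in Section~\ref{consequences}.) A proof of
Pigozzi's conjecture must therefore control abelian congruences without
any of these terms. We give such a proof.
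\medskip

\noindent
{\bf Theorem~\ref{main}.}
Let $\Q$ be a relatively modular quasivariety of finite signature,
generated by algebras of size at most $m$, where $2\le m<\omega$.
Let $r$ bound the arities of its operations. Then $\Q$ has a finite
basis of quasi-identities in $(m+2)^2+r$ variables.
\medskip

The outline is McKenzie's. In a subdirectly irreducible model of enough
axioms, one bounds the index of the centralizer of the monolith, shows
that this centralizer is abelian, and bounds the size of its classes.
Three further ingredients make this work for quasivarieties.
Theorem~\ref{quotient} recognizes $\Q$-congruences inside subalgebras
with $m+4$ generators, which lets us form quotients without losing any
axioms. Lemma~\ref{height} replaces module calculations by a comparison
of heights in modular lattices. Finally, we choose a counterexample in
which the index of the centralizer is as large as possible.

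Section~\ref{commutator} is background, adapted from earlier work.
The extension principle, the relative shifting lemma and the relative
commutator come from \cite{KM}. The formulation by commutator equations
is that of Czelakowski \cite{czelakowski}, and the construction in
Lemma~\ref{abelian} is that of Freese and McKenzie \cite{FM}.
We prove everything in the form in which it will be used.

\section{What replaces the difference term?}\label{commutator}

From now on $\Q$, $m$ and $r$ are as in Theorem~\ref{main}. Thus
$\Q=\mathsf{ISP}(\mathcal K)$ for a finite set $\mathcal K$ of algebras
of size at most $m$, and $\Q$ is locally finite.
{\bf All algebras in this section are finite members of $\Q$.}

Joins, covers, heights and intervals $I[\alpha,\beta]$ always refer to
the lattice of $\Q$-congruences. Meets are intersections. By modularity,
the transposed intervals $I[\alpha\wedge\beta,\alpha]$ and
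$I[\beta,\alpha\vee\beta]$ are isomorphic. We write $\Cg^{\m A}(H)$, or
$\Cg(H)$, for the least $\Q$-congruence containing $H\subseteq A^2$.
Restrictions and inverse images of $\Q$-congruences are
$\Q$-congruences.

A \emph{point} of $\m A$ is a $\Q$-congruence $\pi$ with exactly one
upper cover. Every $\Q$-congruence is an intersection of points.
If $\pi$ is a point, then $\m A/\pi$ embeds in a member of $\mathcal K$,
so \emph{a point has at most $m$ classes}.

The letters $g$ and $k$ denote ordered pairs of elements. A pair is
\emph{trivial} if its entries are equal. We write $\gen{\cdots}$ for a
generated subalgebra; in a list of generators, a pair stands for its two
entries. A \emph{transversal} of a congruence is a set containing one
element from each class.

If $\m R\le\m A^2$, then $\eta_1,\eta_2$ are the projection kernels of
$\m R$, and $\beta_1,\beta_2$ are the inverse images of
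$\beta\in\ConQ(\m A)$ under the projections.

\begin{lm}\label{pairs}
\leavevmode
\begin{enumerate}
\item If $\m R\le \m A^2$ contains the diagonal, then the interval
$I[0,\eta_1]$ of $\ConQ(\m R)$ is isomorphic to the interval
$I[0,\Cg(R)]$ of $\ConQ(\m A)$.
\item If $\theta$ is any congruence of $\m A$,
$\beta\in\ConQ(\m A)$, and $\theta\wedge\beta=0$, then
$\Cg(\theta)\wedge\beta=0$.
\end{enumerate}
\end{lm}

\begin{proof}
The map $\beta\mapsto\beta_2$ is an isomorphism from $\ConQ(\m A)$ onto
$I[\eta_2,1]$. Since $R$ is reflexive, $\eta_1\le\beta_2$ holds exactly
when $R\subseteq\beta$. Hence $\eta_1\vee\eta_2=(\Cg(R))_2$.
As $\eta_1\wedge\eta_2=0$, Item (1) follows by transposition.

For Item (2) take $R=\theta$. Then $\beta_2\wedge\eta_1=0$, so
modularity gives $\beta_2\wedge(\eta_1\vee\eta_2)=\eta_2$.
This says that $\beta\wedge\Cg(\theta)=0$.
\end{proof}

We will use the following \emph{shifting rule}. Let
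$\alpha,\beta,\gamma$ be $\Q$-congruences with
$\alpha\wedge\beta\le\gamma$. If $(p,q),(p',q')\in\alpha$ and
$(p,p'),(q,q')\in\beta$, then
\begin{equation}\label{shift}
(p,q)\in\gamma\iff(p',q')\in\gamma.
\end{equation}
Indeed, if one of these pairs lies in $\gamma$, then the other lies in
\[
\alpha\wedge\big(\beta\vee(\alpha\wedge\gamma)\big)
=(\alpha\wedge\beta)\vee(\alpha\wedge\gamma)\le\gamma.
\]

Let $\m F$ be free in $\Q$ on finitely many distinct variables
$x_i,y_i,z_j,w_j,u_l$. Let $\sigma$ be the endomorphism sending each
$y_i$ to $x_i$, and let $\tau$ be the one sending each $w_j$ to $z_j$,
all other variables being fixed. These maps are idempotent and they
commute. A \emph{commutator equation} is a pair
$(p,q)\in\ker\sigma\wedge\ker\tau$. For $H,K\subseteq A^2$, an
\emph{$(H,K)$-assignment} is a homomorphism $h\colon\m F\to\m A$ with
$(hx_i,hy_i)\in H$ and $(hz_j,hw_j)\in K$ for all $i,j$.

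Let $[H,K]$ be the $\Q$-congruence generated by the pairs $(hp,hq)$,
for all such $\m F$, all $(H,K)$-assignments $h$, and all commutator
equations $(p,q)$. We write $H\perp K$, and say that $H$
\emph{centralizes} $K$, if $[H,K]=0$. Braces around single pairs are
omitted. Three facts are immediate from the definition.
\begin{enumerate}
\item[(a)] $[H,K]=[K,H]$. This relation can only grow if $H$, $K$ or the
ambient algebra is enlarged.
\item[(b)] $[H,K]\le\Cg(H)\wedge\Cg(K)$.
\item[(c)] If $f\colon\m A\to\m S$ is a surjective homomorphism, then
$f(H)\perp f(K)$ holds in $\m S$ if and only if $[H,K]\le\ker f$.
\end{enumerate}
Suppose that $H\perp K$ and that $h$ is an $(H,K)$-assignment. Applying
\eqref{shift} to the kernels of $\sigma$, $\tau$ and $h$ gives
\begin{equation}\label{freeshift}
\text{if }\ \sigma p=\sigma q,\ \text{ then }\quad
hp=hq\iff h\tau p=h\tau q.
\end{equation}
Put $H^\perp=\{k\in A^2: H\perp k\}$. The \emph{diagonal copy} of
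$K\subseteq A^2$ is the set of all $((c,c),(d,d))$ with $(c,d)\in K$.

\begin{lm}\label{centralizer}
Let $H\subseteq A^2$, and let $\m R\le\m A^2$ be generated by $H$ and
the diagonal.
\begin{enumerate}
\item $H\perp H^\perp$. Hence $H\perp K$ if and only if $g\perp k$ for
all $g\in H$ and $k\in K$.
\item The $\Q$-congruence $\Delta$ of\/ $\m R$ generated by the diagonal
copy of $H^\perp$ satisfies $\Delta\wedge\eta_1=0$.
\item $H^\perp$ is a $\Q$-congruence.
\end{enumerate}
\end{lm}

\begin{proof}
For Item (1) it is enough to show that $H\perp K_1$ and $H\perp K_2$
imply $H\perp K_1\cup K_2$. Let $h$ be an $(H,K_1\cup K_2)$-assignment
and $(p,q)$ a commutator equation. Split the pairs $(z_j,w_j)$ into a
group sent into $K_1$ and a group sent into $K_2$, and factor
$\tau=\tau_1\tau_2$ accordingly. Counting the second group among the
$u$'s, we see that $(\tau_2p,\tau_2q)$ is a commutator equation for
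$\sigma$ and $\tau_1$. Thus $h\tau_2p=h\tau_2q$. Counting the first
group among the $u$'s instead, we get $hp=hq$ from \eqref{freeshift}.

For Item (2), fix one $(H,H^\perp)$-assignment $h\colon\m F\to\m A$ in
which every pair of $H$, every pair of $H^\perp$ and every element of
$A$ occurs as some $(hx_i,hy_i)$, $(hz_j,hw_j)$ and $hu_l$,
respectively. The homomorphism $\rho\colon t\mapsto(h\sigma t,ht)$ maps
$\m F$ onto $\m R$, and each element of $R$ has a preimage fixed by
$\tau$. So $\{(\rho\tau t,\rho t):t\in F\}$ is a reflexive compatible
relation on $\m R$ containing the diagonal copy of $H^\perp$. The
equivalence relation $\Delta_0$ that it generates is a congruence.
By Lemma~\ref{pairs}~(2), it suffices to prove
$\Delta_0\wedge\eta_1=0$.

Suppose that $(a,b)\mathrel{\Delta_0}(a,b')$. Choose $t_0=\tau t_0$ with
$\rho t_0=(a,b)$. On the free algebra with generators
$s_1,s_2,s_3,s_4$, let $\alpha,\beta,\gamma$ be the kernels of the
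homomorphisms sending these generators to
\[
(s_1,s_2,s_1,s_2),\qquad (s_1,s_1,s_3,s_3),\qquad (a,b,a,b'),
\]
respectively. Let $(p,q)\in\alpha\wedge\beta$. For any $t\in F$, the
elements $p(\sigma t_0,t_0,\sigma t,t)$ and
$q(\sigma t_0,t_0,\sigma t,t)$ have the same image under $\sigma$,
because $(p,q)\in\beta$. By \eqref{freeshift}, the set
\[
\{(c,d)\in R: p(a,b,c,d)=q(a,b,c,d)\}
\]
contains $\rho t$ if and only if it contains $\rho\tau t$. It is
therefore a union of $\Delta_0$-classes. It contains $(a,b)$, because
$(p,q)\in\alpha$, so it contains $(a,b')$. We have shown that
$\alpha\wedge\beta\le\gamma$. Since $(s_1,s_3)\in\gamma$, the shifting
rule yields $(s_2,s_4)\in\gamma$, that is, $b=b'$.

For Item (3), let $\delta=\{(c,d):(c,c)\mathrel{\Delta}(d,d)\}$. This is
a $\Q$-congruence containing $H^\perp$, so we need only show
$H\perp\delta$. Let $h$ now be any $(H,\delta)$-assignment, and define
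$\rho\colon\m F\to\m R$ as before. Then
$\rho t\mathrel{\Delta}\rho\tau t$ holds for the variables, hence for
all $t$. If $(p,q)$ is a commutator equation, then
$\rho p\mathrel{\Delta}\rho q$ because $\tau p=\tau q$, and
$\rho p\mathrel{\eta_1}\rho q$ because $\sigma p=\sigma q$.
By Item (2), $hp=hq$.
\end{proof}

In particular, $H\perp H$ implies $\Cg(H)\perp\Cg(H)$. This relative
form of the property studied in \cite{KK} is thus available to us
without a weak difference term.

\begin{lm}\label{abelian}
If $\ConQ(\m S)$ has a unique atom $\mu$, and $\nu=\mu^\perp$, then
$\nu\perp\nu$.
\end{lm}

\begin{proof}
We may assume that $\nu\ne0$, so $\mu\le\nu$. Regard $\nu$ as a
subalgebra of $\m S^2$, and let $\Delta$ be its $\Q$-congruence
generated by the diagonal copy of $\mu$. By
Lemma~\ref{centralizer}~(2) and symmetry,
$\Delta\wedge\eta_1=\Delta\wedge\eta_2=0$.

Take $L=\{1,\dots,\ell\}$ with $\ell>2^{m^2}$. Let $\m A\le\m S^L$
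consist of the tuples whose entries lie in a single $\nu$-class, and let
$\varepsilon_i$ be its $i$th projection kernel, which is a point.
Define $\Q$-congruences of $\m A$ as follows.
\begin{itemize}
\item $\nu^i$ relates the tuples that agree outside coordinate $i$.
\item For $J\subseteq L$, $\mu^J$ relates the tuples that agree outside
$J$ and are $\mu$-related in every coordinate. Put $\mu^i=\mu^{\{i\}}$.
\item For $i>1$, $\delta^i$ consists of those $(a,b)\in\mu^{\{1,i\}}$
with $(a_1,a_i)\mathrel{\Delta}(b_1,b_i)$.
\end{itemize}
For $i\notin J$, the interval $I[\mu^J,\mu^{J\cup\{i\}}]$ transposes to
the interval between $\varepsilon_i$ and its cover. So $\mu^J$ has
height $|J|$ and is the join of the $\mu^i$ with $i\in J$. The
congruences $\mu^1,\mu^i,\delta^i$ are nonzero, have pairwise meet $0$,
and lie below $\mu^{\{1,i\}}$. Hence they are atoms, and any two of them
join to $\mu^{\{1,i\}}$.

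The join of the $\delta^i$ has height less than $\ell$, so some point
$\pi$ contains every $\delta^i$ but does not contain $\mu^L$. If $\pi$
contained one $\mu^i$ it would contain them all, so it contains none.
The interval $I[0,\nu^i]$ transposes to an interval with least element
$\varepsilon_i$, so $\mu^i$ is its only atom. Therefore
$\pi\wedge\nu^i=0$ for all $i$.

Since $|A/\pi|\le m$, there are $i\ne j$ such that $\nu^i$ and $\nu^j$
have the same image in $(A/\pi)^2$. As $\nu^i\wedge\nu^j=0$, facts (b)
and (c) show that this image centralizes itself. The same facts now give
$[\nu^i,\nu^i]\le\pi\wedge\nu^i=0$. Projecting onto coordinate $i$, we
get $\nu\perp\nu$.
\end{proof}

For a point $\pi$ of $\m A$, let $\nu_\pi\ge\pi$ be the inverse image of
$\mu^\perp$, where $\mu$ is the atom of $\ConQ(\m A/\pi)$. For a pair
$g$ and a set of pairs $K=\{k_1,\dots,k_s\}$, define
\[
\Gamma_0=\Cg(g),\qquad \Gamma_i=[k_i,[k_i,\Gamma_{i-1}]],\qquad
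\Gamma(K;g)=\Gamma_s.
\]
By (a), this relation can only grow if the ambient algebra is enlarged.
Item~(3) below shows that it does not depend on the ordering of $K$.

\begin{lm}\label{support}
The following hold in $\m A$, for every point $\pi$.
\begin{enumerate}
\item $[H,K]\not\le\pi$ if and only if $H\not\subseteq\pi$,
$K\not\subseteq\pi$ and $H\cup K\not\subseteq\nu_\pi$.
\item A pair in $[g,k]$ that centralizes both $g$ and $k$ is trivial.
\item $\Gamma(K;g)\not\le\pi$ if and only if $g\notin\pi$ and
$K\cap\nu_\pi=\emptyset$.
\item If $[g,k]\ne0$, then $[g,k]\neq 0$ already in $\gen{g,k,T}$ for
some $T\subseteq A$ with $|T|\le m$. If $K\subseteq Y^2$, where
$Y\subseteq A$, and $\Gamma(K;g)\ne0$, then $\Gamma(K;g)\ne0$ already in
$\gen{Y,g,T}$ for some such $T$.
\end{enumerate}
\end{lm}

\begin{proof}
The conditions in Item (1) are necessary by (b), (c) and
Lemma~\ref{abelian}. For the converse we may assume that
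$H\not\subseteq\pi$ and $K\not\subseteq\nu_\pi$. Let
$f\colon\m A\to\m A/\pi$ be the natural map. If $[H,K]\le\pi$, then
$f(K)^\perp$ is a nonzero $\Q$-congruence, so it contains the atom
$\mu$. This gives $f(K)\subseteq\mu^\perp$, a contradiction.

For Item (2), let $g'\in[g,k]$ be nontrivial and choose a point $\pi$
omitting $g'$. By Item (1), one of $g,k$ lies outside $\nu_\pi$, and
that one does not centralize $g'$.

If $k\notin\nu_\pi$, two applications of Item (1) show that
$[k,[k,H]]\not\le\pi$ exactly when $H\not\subseteq\pi$. If
$k\in\nu_\pi$, then $[k,H]\le\nu_\pi$ by (b), so $[k,[k,H]]\le\pi$.
Item (3) follows by induction.

For Item (4), choose a point $\pi$ not containing the congruence in
question, and let $T$ be a transversal of $\pi$. If a subalgebra $\m C$
contains $T$, then $\m C/\pi|_C\cong\m A/\pi$. So $\pi|_C$ is a point of
$\m C$ and $\nu_{\pi|_C}=\nu_\pi|_C$. Now apply Item (1) or (3) in
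$\m C$.
\end{proof}

\section{What do small subalgebras detect?}\label{small}

Our first result shows that $\Q$ is finitely based relative to the
variety it generates. The closest earlier result we know is the theorem
of \cite{DMMN} that gives a finite basis relative to any finitely
generated \emph{quasivariety} containing $\Q$.

\begin{thm}\label{quotient}
Let $\theta$ be a congruence of a finite algebra $\m A\in\Q$. If every
subalgebra of $\m A/\theta$ with at most $m+4$ generators lies in $\Q$,
then $\m A/\theta\in\Q$.
\end{thm}

\begin{proof}
After factoring out a maximal $\Q$-congruence below $\theta$, we may
assume that $\theta$ contains no nonzero $\Q$-congruence. We must show
that $\theta=0$. If not, choose an atom $\alpha\le\Cg(\theta)$ of
$\ConQ(\m A)$. By Lemma~\ref{pairs}~(2) there is a nontrivial
$g\in\alpha\cap\theta$, and by our assumption there is some
$k\in\alpha\setminus\theta$.

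Choose a point $\pi$ with $\alpha\wedge\pi=0$, and a transversal $T$ of
$\pi$. By modularity, $\alpha\vee\pi$ covers $\pi$. Let
$\m C=\gen{g,k,T}$. Since $\m C/\pi|_C\cong\m A/\pi$, the restriction
$(\alpha\vee\pi)|_C$ covers $\pi|_C$. The nonzero $\Q$-congruence
$\alpha|_C$ lies below the former and meets the latter in $0$, so it is
an atom of $\ConQ(\m C)$. By hypothesis $\theta|_C$ is a
$\Q$-congruence. It contains $g$, so it contains $\alpha|_C$, and hence
it contains $k$. This is a contradiction.
\end{proof}

The next lemma is a congruence extension property.

\begin{lm}\label{height}
Let $\m A\in\Q$ be finite, let $\beta\in\ConQ(\m A)$, and let $\m C$ be
a subalgebra containing a transversal of $\beta$. If
$g,k\in\beta^\perp\cap C^2$, then
\[
k\in\Cg^{\m A}(g)\iff k\in\Cg^{\m C}(g).
\]
\end{lm}

\begin{proof}
We show that $\Cg^{\m A}(H)$ and $\Cg^{\m C}(H)$ have the same height
for every $H\subseteq\beta^\perp\cap C^2$. The lemma follows by
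comparing $H=\{g\}$ with $H=\{g,k\}$.

Let $\m R\le\m A^2$ be generated by $H$ and the diagonal of $A$, and let
$\m R'\le\m R$ be generated by $H$ and the diagonal of $C$. Let $\Delta$
be the $\Q$-congruence of $\m R$ generated by the diagonal copy of
$\beta$. Then $\Delta\wedge\eta_1=0$ by Lemma~\ref{centralizer}~(2).
Both $\Delta$ and $\eta_1$ lie below $\beta_1$, and any two
$\beta_1$-related elements are joined by a chain
\[
(a,b)\mathrel{\eta_1}(a,a)\mathrel{\Delta}(c,c)\mathrel{\eta_1}(c,d).
\]
Thus $\Delta\vee\eta_1=\beta_1$. The same meet and join formulas hold
for the restrictions to $\m R'$, since the chain stays in $R'$ if its
ends are there.

Each generator of $\m R$ is $\Delta$-related to an element of $R'$, so
$\m R'/\Delta|_{R'}\cong\m R/\Delta$. Therefore
\[
I[0,\eta_1]\cong I[\Delta,\beta_1]\cong
I[\Delta|_{R'},\beta_1|_{R'}]\cong I[0,\eta_1|_{R'}].
\]
By Lemma~\ref{pairs}~(1), the outer intervals are isomorphic to
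$I[0,\Cg^{\m A}(H)]$ and $I[0,\Cg^{\m C}(H)]$.
\end{proof}

We now leave $\Q$. Put
\[
N=(m+2)^2+r,\qquad n=m+r+4.
\]
Call an algebra \emph{small} if it has at most $N$ generators, and let
$\Q_N$ be the class of algebras whose small subalgebras all lie in $\Q$.
Every generator count below is at most $4m+6$ or at most $n+m^2+2$, and
both of these numbers are at most $N$.

The class $\Q_N$ has a finite basis of quasi-identities in $N$
variables, by the familiar argument of Birkhoff \cite{birkhoff}. Choose
a term for each element of the finite free algebra
$\m F=\m F_{\Q}(N)$. Finitely many identities, recording the generators
and the operation tables of $\m F$, say that every small subalgebra is a
quotient of $\m F$. The finitely many quasi-identities
\[
\bigwedge_{(p,q)\in H}p\approx q\ \longrightarrow\ p'\approx q'
\qquad\big(H\subseteq F^2,\ (p',q')\in\Cg^{\m F}(H)\big)
\]
say that the kernels of these quotient maps are $\Q$-congruences.

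Let $\m B\in\Q_N$; it may be infinite. Call a congruence $\theta$ of
$\m B$ \emph{closed} if $\m B/\theta\in\Q_N$. Closed congruences are
preserved by intersections and directed unions, and they restrict to
$\Q$-congruences on small subalgebras. For $g,k\in B^2$, say that
$g\perp k$ holds \emph{in $\m B$} if it holds in every small subalgebra
containing $g$ and $k$. By Lemma~\ref{support}~(4), it is enough to test
the subalgebras $\gen{g,k,T}$ with $|T|\le m$. For $H\subseteq B^2$, let
$H^\perp$ be the set of all $k$ such that $g\perp k$ in $\m B$ for every
$g\in H$.

\begin{lm}\label{closed}
Let $\m B\in\Q_N$.
\begin{enumerate}
\item Suppose that $\Psi\subseteq B^2$ restricts to a $\Q$-congruence on
every subalgebra with at most $n$ generators. Then $\Psi$ is a closed
congruence.
\item $H^\perp$ is a closed congruence for every $H\subseteq B^2$.
\item Let $\beta$ be a closed congruence with a transversal $T$ of size
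at most $m^2$, and let $g\in\beta^\perp$. Then
\[
\Psi=\{k\in\beta^\perp: k\in\Cg^{\gen{T,g,k}}(g)\}
\]
is a closed congruence containing $g$.
\end{enumerate}
\end{lm}

\begin{proof}
In Item (1), $\Psi$ is an equivalence relation because $n\ge3$, and it
is preserved by basic translations because $n\ge r+1$. A small
subalgebra of $\m B/\Psi$ has the form $\m A/\Psi|_A$ with $\m A$ small.
It lies in $\Q$ by Theorem~\ref{quotient}, because $n\ge m+4$.

For the other items, let $\m C\le\m B$ have at most $n$ generators.
In Item (2), take $k\in\Cg^{\m C}(H^\perp\cap C^2)$. Given $g\in H$ and
$T\subseteq B$ with $|T|\le m$, the algebra $\m A=\gen{C,g,T}$ is small.
The centralizer of $g$ in $\m A$ is a $\Q$-congruence containing
$H^\perp\cap C^2$, so it contains $k$. Hence $g\perp k$ in
$\gen{g,k,T}$. As $g$ and $T$ were arbitrary, $k\in H^\perp$. So
Item (1) applies.

In Item (3), the algebra $\m A=\gen{C,T,g}$ is small, and $T$ is a
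transversal of the $\Q$-congruence $\beta|_A$. Every pair in
$\beta^\perp\cap A^2$ centralizes $\beta|_A$ in $\m A$.
Lemma~\ref{height} therefore gives
\[
\Psi\cap A^2=\beta^\perp\cap\Cg^{\m A}(g).
\]
By Item (2) this is a $\Q$-congruence of $\m A$. Its restriction to
$\m C$ is then a $\Q$-congruence, and Item (1) applies again.
\end{proof}

It is essential that the quotients supplied by this lemma lie in $\Q_N$
for the \emph{same} $N$.

\section{The Main Theorem}\label{mainsection}

Call a nontrivial pair $g_0$ of $\m B\in\Q_N$ \emph{critical} if it
belongs to every nonzero closed congruence. Any nontrivial pair $g$ is
omitted by a closed congruence $\psi$ that is maximal with this
property, and the image of $g$ is then critical in $\m B/\psi$.

\begin{lm}\label{index}
Let $g_0$ be a critical pair of $\m B\in\Q_N$, and let
$\nu=g_0^\perp$.
\begin{enumerate}
\item Let $Y\subseteq B$ with $|Y|\le m+4$, let
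$K\subseteq Y^2\setminus\nu$, and let $g\in B^2$ be nontrivial. Then
$\Gamma(K;g)\ne0$ in $\gen{Y,g,T}$ for some $T$ with $|T|\le m$.
\item $\nu$ has at most $m$ classes.
\end{enumerate}
\end{lm}

\begin{proof}
We prove Item (1) by induction on $|K|$. It is trivial for
$K=\emptyset$. Suppose that $g_1$ is a nontrivial pair in $\Gamma(K;g)$,
computed in $\gen{Y,g,T}$, and let $k\in Y^2\setminus\nu$. The closed
congruence $k^\perp$ omits $g_0$, so $k^\perp=0$. Using this twice, we
find sets $T_1,T_2$ of size at most $m$ and nontrivial pairs
\[
g_2\in[k,g_1]\ \text{ in }\gen{k,g_1,T_1},\qquad
g_3\in[k,g_2]\ \text{ in }\gen{k,g_2,T_2}.
\]
The algebra $\gen{Y,g,T,T_1,T_2}$ has at most $4m+6$ generators, and in
it we have $g_3\in\Gamma(K\cup\{k\};g)$. By Lemma~\ref{support}~(4), the
three sets $T,T_1,T_2$ can be replaced by one set of size at most $m$.

If Item (2) fails, let $Y$ consist of $m+1$ elements from different
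$\nu$-classes, and apply Item (1) to $K=Y^2\setminus\nu$ and $g=g_0$.
By Lemma~\ref{support}~(3), some small subalgebra has a point that
separates all elements of $Y$. But a point has at most $m$ classes.
\end{proof}

\begin{thm}\label{main}
Let $\Q$ be a relatively modular quasivariety of finite signature,
generated by algebras of size at most $m$, where $2\le m<\omega$.
Let $r$ bound the arities of its operations. Then $\Q$ has a finite
basis of quasi-identities in $(m+2)^2+r$ variables.
\end{thm}

\begin{proof}
We show that $\Q_N=\Q$. Otherwise some finitely generated member of
$\Q_N$ lies outside $\Q$. It is a subdirect product of quotients in
$\Q_N$ that have critical pairs, and one of these lies outside $\Q$.
So there is a finitely generated $\m B\in\Q_N\setminus\Q$ with a
critical pair $g_0$. By Lemma~\ref{index}~(2), we may choose $\m B$ and
$g_0$ so that the number $j$ of classes of
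\[
\nu=g_0^\perp
\]
is \emph{as large as possible}. The algebra $\m B/\nu$ is a small member
of $\Q_N$, so $\nu$ is a $\Q$-congruence. Let $\zeta$ be the closed
congruence $\nu\wedge\nu^\perp$.

\begin{clm}\label{top}
$\m B/\zeta$ is a finite member of $\Q$.
\end{clm}

\cproof
Let $\lambda$ be the least $\Q$-congruence of $\m B$. Then
$\lambda\le\nu$, and $\m B/\lambda$ is finite because $\m B$ is finitely
generated. By Theorem~\ref{quotient} it is enough to prove that
$\lambda\le\zeta$.

Suppose that $g\in\lambda\setminus\nu^\perp$. There are a pair
$k\in\nu$, a set $T_0$ of size at most $m$, and a nontrivial pair
$g_1\in[g,k]$ in $\gen{g,k,T_0}$. Let $Y$ consist of a transversal of
$\nu$ together with the entries of $g$ and $k$. Apply
Lemma~\ref{index}~(1) to $K=Y^2\setminus\nu$ and $g_1$, obtaining a set
$T$. In the small algebra $\m C=\gen{Y,T_0,T}$ we have
$\Gamma(K;g_1)\ne0$. So $\m C$ has a point $\pi$ with $g_1\notin\pi$ and
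$K\cap\nu_\pi=\emptyset$.

Since $[g,k]\not\le\pi$, Lemma~\ref{support}~(1) shows that
$g\notin\pi$ and that one of $g,k$ lies outside $\nu_\pi$. Both lie in
$\nu$. Hence $\nu_\pi|_Y$ is strictly finer than $\nu|_Y$, and it has
more than $j$ classes.

Put $K'=Y^2\setminus\nu_\pi$. By Lemma~\ref{support}~(3) there is a
nontrivial pair $g_2\in\Gamma(K';g)$ in $\m C$. Let $\psi$ be maximal
among the closed congruences of $\m B$ that omit $g_2$. As $\psi|_C$ is
a $\Q$-congruence, some point $\pi'\ge\psi|_C$ of $\m C$ omits $g_2$.
By Lemma~\ref{support}~(3) again,
\[
g\notin\pi'\quad\text{and}\quad K'\cap\nu_{\pi'}=\emptyset.
\]
For each $k'\in K'$, Lemma~\ref{support}~(1) gives
$[k',g_2]\not\le\pi'$, so $[k',g_2]\not\le\psi|_C$. By (c), the images
of $k'$ and $g_2$ fail to centralize each other in $\m C/\psi|_C$, which
is a small subalgebra of $\m B/\psi$.

Thus $\m B/\psi$ is a finitely generated member of $\Q_N$ with a
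critical pair, the image of $g_2$, whose centralizer has more than $j$
classes. The choice of $j$ forces $\m B/\psi\in\Q$. Hence
$g\in\lambda\le\psi$, which contradicts $g\notin\pi'$.
\cqed

\begin{clm}\label{nuabelian}
$\nu\le\nu^\perp$.
\end{clm}

\cproof
Suppose that $\zeta<\nu$. Working in the finite algebra
$\m B/\zeta\in\Q$, choose $\kappa\le\nu$ such that $\kappa/\zeta$ is an
atom of $\ConQ(\m B/\zeta)$, and choose a point $\pi/\zeta$ that does
not contain this atom. Then $\beta=\pi\wedge\nu$ is a $\Q$-congruence of
$\m B$ with $\beta\wedge\kappa=\zeta$. It has a transversal $T$ of size
at most $m^2$.

We first check that $\kappa\le\beta^\perp$. Let $g\in\beta$ and
$k\in\kappa$. In any small subalgebra containing them, (b) gives
$[g,k]\subseteq\zeta$. Every pair of $\zeta$ centralizes $g$ and $k$,
since these lie in $\nu$. So $[g,k]=0$ by Lemma~\ref{support}~(2).

On the other hand $\kappa\not\le\nu^\perp$, because
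$\zeta<\kappa\le\nu$. Choose $g\in\nu$, $k\in\kappa$, a set $T_0$ of
size at most $m$, and a nontrivial pair $g_1\in[g,k]$ in
$\gen{g,k,T_0}$. By (b), $g_1\in\kappa\le\beta^\perp$.
Lemma~\ref{closed}~(3), applied to $\beta$ and $g_1$, produces a nonzero
closed congruence. It must contain the critical pair, so
\[
g_0\in\Cg^{\gen{T,g_1,g_0}}(g_1).
\]
It follows that $g_0\in[g,k]$ in $\gen{g,k,T_0,T,g_0}$, an algebra with
at most $m^2+m+6$ generators. But $g_0$ is nontrivial and centralizes
both $g$ and $k$. This contradicts Lemma~\ref{support}~(2).
\cqed

Now let $T$ be a transversal of $\nu$. By Claim~\ref{nuabelian},
Lemma~\ref{closed}~(3) applies with $\beta=\nu$ to every nontrivial
$g\in\nu$, and it yields
\begin{equation}\label{last}
g_0\in\Cg^{\gen{T,g,g_0}}(g).
\end{equation}
Suppose that some $\nu$-class contains distinct elements
$b_0,\dots,b_m$. The small algebra $\gen{T,g_0,b_0,\dots,b_m}$ has a
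point that omits $g_0$. This point identifies two of the $b_i$, which
contradicts \eqref{last}.

So $\nu$ has at most $m$ classes, each with at most $m$ elements. Then
$|B|\le m^2\le N$, so $\m B$ is small and belongs to $\Q$. This
contradicts the choice of $\m B$.
\end{proof}

\section{Consequences}\label{consequences}

We return to the theorems quoted in the Introduction. All signatures are
finite, with arities at most $r$.

\begin{enumerate}
\item (\cite{mckenzie})
Let $\mathcal V$ be a congruence modular variety whose subdirectly
irreducible members have at most $m$ elements. These members generate
$\mathcal V$ as a quasivariety, so $\mathcal V=\mathcal V_N$. A small
algebra that satisfies the $N$-variable identities of $\mathcal V$ lies
in $\mathcal V$. Thus McKenzie's theorem holds with a basis of
{\bf identities in $(m+2)^2+r$ variables}. The bound does not involve
the number of Day terms or the sizes of free algebras.

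\bigskip

\item (\cite{baker}, \cite{pigozzi})
If $\Q$ is relatively distributive, then {\bf $4m+r+6$ variables
suffice}. Indeed, the proofs of Lemma~\ref{closed}~(1), (2) and
Lemma~\ref{index} remain valid with this value of $N$. The three atoms
$\mu^1,\mu^i,\delta^i$ of Lemma~\ref{abelian} cannot occur in a
distributive lattice, so $\nu_\pi=\pi$ for every point. By
Lemma~\ref{support}~(1), no nontrivial pair centralizes itself. If $g_0$
is critical in $\m B\in\Q_N$, it follows that $g_0^\perp=0$. Hence
$|B|\le m$ and $\m B\in\Q$.

\bigskip

\item (\cite{DMMN})
The hypothesis that $\Q$ lies in a residually small, congruence modular
variety {\bf can be deleted}. To see that it is a real restriction, let
$\Q$ be generated by the algebra on $\mathbb Z_2\times\mathbb Z_2$ with
operations
\[
x\oplus y=(x_1+y_1,0),\qquad s(x)=(x_2,0).
\]
Up to isomorphism, the members of $\Q$ are the sets $C$ with
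$G\times\{0\}\subseteq C\subseteq G\times G$, where $G$ is an elementary
abelian $2$-group, under the same formulas. An element $x$ is determined
by $x\oplus(x\oplus x)$ and $s(x)$, so a $\Q$-congruence is determined
by its restriction to $G\times\{0\}$. Every subgroup of $G$ arises in
this way. Thus $\ConQ(\m C)$ is the subgroup lattice of $G$, and $\Q$ is
relatively modular but not relatively meet semidistributive.

All members of $\Q$ are abelian, being subreducts of modules. Neither
basic operation of the generator is surjective, so its only idempotent
term operations are projections. Hence $\Q$ lies in no variety with a
Taylor term, and none of the earlier theorems applies to it.
\end{enumerate}

\section{Afterword}\label{after}

The proof says a little more about the basis. The quadratic number of
variables is needed only for identities.

\begin{thm}\label{form}
Let $\Q$, $m$ and $r$ be as in Theorem~\ref{main}. For an algebra $\m B$
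of the same signature, the following are equivalent.
\begin{enumerate}
\item $\m B\in\Q$.
\item Every subalgebra of $\m B$ with at most $(m+2)^2+r$ generators
lies in $\Q$.
\item $\m B$ satisfies the identities of $\Q$ in $(m+2)^2+r$ variables
and the quasi-identities of $\Q$ in $m+4$ variables.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(3) is trivial, and
(2)$\Rightarrow$(1) is the equality $\Q_N=\Q$ proved above. Assume
Item (3). The identities make each small subalgebra of $\m B$ a quotient
of the finite algebra $\m F_{\Q}(N)$. The quasi-identities place its
subalgebras with at most $m+4$ generators in $\Q$.
Theorem~\ref{quotient} now gives Item (2).
\end{proof}

The algebra $\m F_{\Q}(N)$ and its $\Q$-congruences can be computed from
$\mathcal K$, so the basis described in Section~\ref{small} can be
computed as well.

One may ask whether relative modularity can be replaced in
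Theorem~\ref{main} by the weak extension property of \cite{DMMN}, which
says that congruences with meet $0$ generate $\Q$-congruences with meet
$0$. Every variety has this property, so a positive answer would include
Park's conjecture that every variety of finite signature with a finite
residual bound is finitely based. Our argument does not decide this
question, since Theorem~\ref{quotient} and Lemma~\ref{height} both use
modularity itself.

\begin{thebibliography}{99}

\bibitem{baker}
K.~A. Baker,
\emph{Finite equational bases for finite algebras in a
congruence-distributive equational class},
Adv. Math. {\bf 24} (1977), 207--243.

\bibitem{birkhoff}
G.~Birkhoff,
\emph{On the structure of abstract algebras},
Proc. Cambridge Philos. Soc. {\bf 31} (1935), 433--454.

\bibitem{czelakowski}
J.~Czelakowski,
\emph{The Equationally-Defined Commutator},
Birkh\"auser, 2015.

\bibitem{DMMN}
W.~Dziobiak, M.~Mar\'oti, R.~McKenzie and A.~Nurakunov,
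\emph{The weak extension property and finite axiomatizability for
quasivarieties},
Fund. Math. {\bf 202} (2009), 199--223.

\bibitem{FM}
R.~Freese and R.~McKenzie,
\emph{Residually small varieties with modular congruence lattices},
Trans. Amer. Math. Soc. {\bf 264} (1981), 419--430.

\bibitem{KK}
K.~A. Kearnes and E.~W. Kiss,
\emph{What is the weakest idempotent Maltsev condition that implies that
abelian tolerances generate abelian congruences?},
arXiv preprint, December 2024.

\bibitem{KM}
K.~Kearnes and R.~McKenzie,
\emph{Commutator theory for relatively modular quasivarieties},
Trans. Amer. Math. Soc. {\bf 331} (1992), 465--502.

\bibitem{KSW}
K.~Kearnes, \'A.~Szendrei and R.~Willard,
\emph{A finite basis theorem for difference-term varieties with a finite
residual bound},
Trans. Amer. Math. Soc. {\bf 368} (2016), 2115--2143.

\bibitem{MM}
M.~Mar\'oti and R.~McKenzie,
\emph{Finite basis problems and results for quasivarieties},
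Studia Logica {\bf 78} (2004), 293--320.

\bibitem{mckenzie}
R.~McKenzie,
\emph{Finite equational bases for congruence modular varieties},
Algebra Universalis {\bf 24} (1987), 224--250.

\bibitem{pigozzi}
D.~Pigozzi,
\emph{Finite basis theorems for relatively congruence-distributive
quasivarieties},
Trans. Amer. Math. Soc. {\bf 310} (1988), 499--533.

\bibitem{willard}
R.~Willard,
\emph{A finite basis theorem for residually finite, congruence
meet-semidistributive varieties},
J. Symbolic Logic {\bf 65} (2000), 187--200.

\end{thebibliography}

\end{document}
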